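\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}

\begin{document}
\title{Modular Hadamard matrices of large order and of modulus 64}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract:}
An $m$-modular Hadamard matrix is a square matrix with entries $\pm1$ whose rows are pairwise orthogonal modulo $m$. The modular Hadamard conjecture asserts that one exists in every order divisible by $4$. It has been proved for $m=32$, and the set of possible orders has been found for a few small moduli. We first determine the possible orders for every modulus $m$, up to finitely many exceptions depending on $m$. In particular, every large multiple of $4$ occurs, and a conjecture of Kuperberg (JCD, 2016) on prime moduli is true. We then prove the modular Hadamard conjecture for $m=64$, with no exceptions, and show that for $m$ a power of $2$ any exception has order polynomial in $m$.
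\end{quote}

\section{Introduction}
We write $I$, $J$ and $\one$ for the identity matrix, the all-one square matrix and the all-one column vector, with a subscript for the size when needed. A \emph{Hadamard matrix} of order $n$ is an $n\times n$ matrix $H$ with entries $\pm1$ such that $HH^\T=nI$. Hadamard's conjecture says that one exists whenever $4\mid n$.

Marrero and Butson~\cite{MB1,MB2} introduced the following relaxation. An $n\times n$ matrix $H$ with entries $\pm1$ is an \emph{$m$-modular Hadamard matrix}, or an $\MH(n,m)$, if
\[
        HH^\T\equiv nI\pmod m.
\]
For example, two distinct rows of $J_n-2I_n$ have inner product $n-4$, so this matrix is an $\MH(n,m)$ whenever $n\equiv4\pmod m$. The main problem on these matrices is the following; see the survey~\cite{EKsurvey}.

\begin{conjecture}[Modular Hadamard conjecture]\label{conj:mod}
Let $m\ge2$. An $\MH(n,m)$ exists for every $n\equiv0\pmod4$.
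\end{conjecture}

An $\MH(n,m)$ with $m>n$ is a Hadamard matrix. Hence Hadamard's conjecture is equivalent to Conjecture~\ref{conj:mod} for infinitely many $m$, for instance for all powers of $2$. Marrero and Butson settled the modulus $12$. To our knowledge, the largest modulus settled so far is the following one.

\begin{theorem}[Eliahou and Kervaire~\cite{EK}]\label{thm:EK}
An $\MH(n,32)$ exists for every $n\equiv0\pmod4$.
\end{theorem}

For $m=64$ there are partial results; see~\cite{EKsurvey} and Eliahou's matrix of order $668$~\cite{Eliahou}.

When $4\nmid m$, other orders occur as well. Marrero and Butson found all of them for $m=2,3,6$. They also observed that if $n$ is odd and coprime to $m$, then $n$ has to be a square modulo $m$. The next prime modulus was settled forty years later.

\begin{theorem}[Lee and Sz\"oll\H{o}si~\cite{LS}]
An $\MH(n,5)$ exists if and only if $n\not\equiv3,7\pmod{10}$ and $n\ne6,11$.
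\end{theorem}

Kuperberg~\cite{Ku} settled the moduli $7$ and $11$ up to finitely many orders, and obtained conditional results for primes having $2$ as a primitive root. She conjectured that the necessary condition is eventually sufficient for every prime. Here and below, $0$ counts as a square.

\begin{conjecture}[Kuperberg~\cite{Ku}]\label{conj:Ku}
Let $p$ be an odd prime. For all but finitely many $n$, an $\MH(n,p)$ exists if and only if $n$ is even or $n$ is a square modulo $p$.
\end{conjecture}

Our first main result solves the existence problem in large orders for every modulus.

\begin{theorem}\label{thm:main}
For every $m\ge2$ there is an $n_0(m)$ such that, for $n\ge n_0(m)$, an $\MH(n,m)$ exists if and only if one of the following holds:
\begin{enumerate}
\item[\rm(i)] $n\equiv0\pmod4$;
\item[\rm(ii)] $n\equiv2\pmod4$, $4\nmid m$, and $n$ is a sum of two squares modulo $m$;
\item[\rm(iii)] $n$ and $m$ are odd, and $n$ is a square modulo $m$.
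\end{enumerate}
The ``only if'' part holds for all $n\ge3$.
\end{theorem}

Every residue modulo a prime is a sum of two squares, so we obtain the following.

\begin{corollary}
Conjecture~\ref{conj:Ku} is true. For each $m$, Conjecture~\ref{conj:mod} holds for all but finitely many $n$.
\end{corollary}

The condition on two squares is of Bruck--Ryser type~\cite{BR}, and it matters only when $m$ is not squarefree. For example, there is no $\MH(n,9)$ with $n\equiv6,30\pmod{36}$.

The Gauss-sum argument in the proof comes from the work of Huang, Yang and Chen~\cite{HYC} on odd covers of complete graphs. They produce sign matrices of new orders by changing the sizes of single blocks in a way that the parity conditions do not detect. They exclude the remaining orders by evaluating a Gauss sum in two bases, one of which consists of the rows of an incidence matrix. Our construction resembles the first idea, and we use the second for the ``only if'' part. In Section~\ref{sec:expansion} we enlarge a block of a modular Hadamard matrix without changing the congruences between its rows. In Subsection~\ref{sec:construction} we construct a matrix to start from in each residue class. The Gauss sum is evaluated in Subsection~\ref{sec:gauss}.

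The threshold $n_0(m)$ given by this proof is very large, and Theorem~\ref{thm:main} does not imply Hadamard's conjecture. For powers of $2$ we can say much more. Our second main result doubles the modulus in Theorem~\ref{thm:EK}.

\begin{theorem}\label{thm:64}
An $\MH(n,64)$ exists for every $n\equiv0\pmod4$.
\end{theorem}

Finally, the modulus may grow like a power of the order.

\begin{theorem}\label{thm:poly}
There is an absolute constant $C$ such that an $\MH(n,m)$ exists whenever $4\mid n$, $\gcd(n-1,m)=1$ and $n\ge Cm^{65}$. In particular, if $m$ is a power of $2$, then Conjecture~\ref{conj:mod} holds for all $n\ge Cm^{65}$.
\end{theorem}

\section{The expansion construction}\label{sec:expansion}
The rows and columns of a submatrix may be listed in any order. The next lemma is the basis of all three proofs. Its case $h=1$ is a form of the direct sum construction for modular designs used in~\cite{LS,Ku}. Allowing $h>1$ lets us use signed matrices in place of designs.

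\begin{lemma}\label{lem:expand}
Let $H$ be an $\MH(n,m)$ with an $h\times h$ submatrix $P$. Let $F$ be an $hv\times hv$ matrix, each entry of which is either $0$ or equal to the corresponding entry of $P\otimes J_v$. Suppose that, modulo $m$,
\begin{enumerate}
\item $(v-1)\gcd(2,h)\equiv0$;
\item $2F(y\otimes\one_v)\equiv0$ for every $y\in\{1,-1\}^h$;
\item $4FF^\T\equiv nI_h\otimes(I_v-J_v)$.
\end{enumerate}
Replace each row and each column of $H$ meeting $P$ by $v$ copies, and subtract $2F$ from the resulting block $P\otimes J_v$. Then the new matrix is an $\MH(n+(v-1)h,m)$.
\end{lemma}

\begin{proof}
Let $B$ be the matrix obtained by the copying, and let $\widehat F$ be $F$ extended by zeros to the size of $B$. The new matrix is $B-2\widehat F$, and its entries are $\pm1$. By condition 1, its order is congruent to $n$.

Copying the columns changes the inner product of two rows by $v-1$ times a sum of $h$ signs. This is $0$ modulo $m$ by condition 1. Hence an entry of $BB^\T$ is congruent to $n$ if the two rows come from the same row of $H$, and to $0$ otherwise.

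On the copied columns, every row of $B$ has the form $(y\otimes\one_v)^\T$. So $2\widehat FB^\T\equiv0$ by condition 2, and
\[
        (B-2\widehat F)(B-2\widehat F)^\T\equiv BB^\T+4\widehat F\widehat F^\T.
\]
By condition 3, the block of this matrix indexed by the copied rows is congruent to
\[
        nI_h\otimes J_v+nI_h\otimes(I_v-J_v)=nI.
\]
All other entries already agree with those of $nI$.
\end{proof}

\begin{definition}
A \emph{weighing matrix} of order $h$ and weight $w$ is a matrix $E\in\{0,1,-1\}^{h\times h}$ with $EE^\T=wI$. A matrix $H$ \emph{contains} $E$ if some $h\times h$ submatrix of $H$ agrees with $E$ at all nonzero entries of $E$.
\end{definition}

\begin{corollary}\label{cor:weigh}
Suppose that an $\MH(n,m)$ contains a weighing matrix $E$ of order $h$ and weight $w$, where $4w\equiv n\pmod m$. Then an $\MH(n+jmh,m)$ exists for every $j\ge0$.
\end{corollary}

\begin{proof}
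Apply Lemma~\ref{lem:expand} with $v=jm+1$ and $F=E\otimes(J_v-I_v)$. Conditions 1 and 2 hold because $(J_v-I_v)\one=jm\one$. Condition 3 holds because $(J_v-I_v)^2=I+(v-2)J\equiv I-J$.
\end{proof}

The weighing matrices that we need are classical; see~\cite{GS}. We recall their constructions. Throughout, $\chi$ is the quadratic character of a finite field of odd order, with $\chi(0)=0$.

\begin{lemma}\label{lem:weigh}
Let $w,a,b$ be positive integers with $a,b$ odd. There are weighing matrices of weight $w$ and some order, of weight $a^2$ and odd order, and of weight $a^2+b^2$ and order twice an odd number.
\end{lemma}

\begin{proof}
If $W$ is a symmetric weighing matrix of weight $w$, then $\left(\begin{smallmatrix}W&I\\ I&-W\end{smallmatrix}\right)$ is one of weight $w+1$. Starting from $W=(1)$ gives the first assertion.

Let $r$ be an odd prime. Choose a nonzero vector $x_i$ in each of the $r^2+r+1$ one-dimensional subspaces of $\F_r^3$, and form the matrix $(\chi(x_i\cdot x_j))$. Each row has $r^2$ nonzero entries. For $i\ne i'$, the inner product of rows $i$ and $i'$ is
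\[
        \frac1{r-1}\sum_{y\in\F_r^3}\chi(x_i\cdot y)\chi(x_{i'}\cdot y)=0.
\]
The Kronecker product of these matrices over the prime factors of $a$, with multiplicity, is a weighing matrix $W_a$ of weight $a^2$ and odd order.

For the last assertion, put $A=W_a\otimes I$ and $B=I\otimes W_b$, and take $\left(\begin{smallmatrix}A&B\\ -B^\T&A^\T\end{smallmatrix}\right)$.
\end{proof}

A \emph{conference matrix} is a weighing matrix of order $q+1$ and weight $q$ with zero diagonal. For every odd prime power $q$, Paley~\cite{Paley} constructed one by adding a row and a column to $(\chi(y-x))_{x,y\in\F_q}$. It is symmetric if $q\equiv1\pmod4$. It is skew-symmetric if $q\equiv3\pmod4$, and then adding $I$ gives a Hadamard matrix.

Our second application of Lemma~\ref{lem:expand} needs no assumption on submatrices.

\begin{corollary}\label{cor:single}
Suppose that there are a Hadamard matrix of order $q+1$ and a skew-symmetric conference matrix of order $t+1$, where $q+1\equiv n$ and $qt\equiv1\pmod m$. If an $\MH(n,m)$ exists, then so does an $\MH(n+qt-1,m)$.
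\end{corollary}

\begin{proof}
Normalize the two matrices by sign changes and delete their first rows and columns. This gives a $q\times q$ matrix $K$ with entries $\pm1$, and a $t\times t$ matrix $Q$ with zero diagonal and entries $\pm1$ elsewhere, such that
\[
        K\one=\one,\quad KK^\T=(q+1)I-J,\qquad Q^\T=-Q,\quad Q\one=0,\quad QQ^\T=tI-J.
\]
Put $v=qt$ and $Z=I_t\otimes K+Q\otimes J_q$. The entries of $Z$ are $\pm1$, we have $Z\one=\one$, and
\[
        ZZ^\T=(q+1)I_v+(v-1)I_t\otimes J_q-qJ_v.
\]
Thus $A=(J_v-Z)/2$ has entries $0,1$ and satisfies
\begin{equation}\label{eq:A}
        2A\one=(v-1)\one,\qquad 4AA^\T=(q+1)I_v+(v-1)I_t\otimes J_q+(v-q-2)J_v.
\end{equation}
Modulo $m$, these are $0$ and $n(I-J)$. Apply Lemma~\ref{lem:expand} with $h=1$ and $F=\pm A$, the sign being that of the chosen entry.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\subsection{A starting matrix in every residue class}\label{sec:construction}
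To use Corollary~\ref{cor:weigh}, we need a modular Hadamard matrix in each admissible residue class modulo $mh$. Paley's matrices of prime parameter miss the classes in which $n-1$ shares a factor with the modulus. We avoid this by using circulant matrices that behave differently at different primes.

We use the complements of Singer's difference sets~\cite{Singer}: for every prime power $r$ and every $d\ge2$, there is a circulant $0,1$ matrix $D(d,r)$ of order $1+r+\cdots+r^d$ such that
\begin{equation}\label{eq:singer}
        D(d,r)D(d,r)^\T=r^{d-1}I+r^{d-1}(r-1)J.
\end{equation}

\begin{lemma}\label{lem:idem}
Let $M=M_0M_1$ with $\gcd(M_0,M_1)=1$. There is an integer $V$ coprime to $M$ such that, for every positive multiple $N$ of $V$, some circulant $0,1$ matrix $U$ of order $N$ satisfies
\[
        UU^\T\equiv0\pmod{M_0},\qquad UU^\T\equiv I\pmod{M_1}.
\]
\end{lemma}

\begin{proof}
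Consider the primes $p\mid M_0$ one at a time, and let $p^a$ be the exact power of $p$ in $M$. Choose a power $r$ of $p$ with $p^a\mid r$ and $r\equiv1\pmod{M/p^a}$. For a prime $\ell\ge3$, put $U_p=D(\ell-1,r)$. By \eqref{eq:singer}, $U_pU_p^\T$ is $0$ modulo $p^a$ and $I$ modulo $M/p^a$.

The order of $U_p$ is $V_p=(r^\ell-1)/(r-1)$. If a prime $s$ divides $V_p$, then either $r\equiv1\pmod s$ and $s=\ell$, or $r$ has order $\ell$ modulo $s$. In both cases $s\ge\ell$. By taking $\ell$ large at each step, we make the numbers $V_p$ coprime to $M$ and to each other.

Let $V=\prod_pV_p$, where an empty product is $1$. Since $\prod_p\Z/V_p\cong\Z/V$, the Kronecker product of the $U_p$ is a circulant of order $V$ after relabelling, and it satisfies both congruences. For a multiple $N$ of $V$, place the support of its first row in the subgroup of order $V$ of $\Z/N$. The resulting circulant is, after relabelling, a direct sum of copies of the previous one.
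\end{proof}

The next proof substitutes two matrices into a skew-symmetric conference matrix, a device that goes back to Williamson~\cite{Wi}.

\begin{lemma}\label{lem:seed}
Let $M$ be a positive integer, let $u\in\Z$, and let $E$ be a weighing matrix. Then there is an $\MH(n_1,M)$ with $n_1\equiv4u\pmod M$ that contains $E$.
\end{lemma}

\begin{proof}
Replacing $M$ by $4M$, we may assume that $M=2^eM'$ with $e\ge2$ and $M'$ odd. Write $M=M_0M_1$, where $M_0$ consists of the full powers in $M$ of those primes $p$ for which $u\equiv1\pmod p$. Choose $\varepsilon$ with $\varepsilon\equiv0\pmod{M_0}$ and $\varepsilon\equiv1\pmod{M_1}$. Then $u-\varepsilon$ is a unit modulo $M$.

Define residues $\kappa,\nu,\rho$ modulo $M$ by the following table, in which $p^a$ is an exact prime power divisor of $M$.
\[
\begin{array}{l|ccc}
\text{modulus}&\kappa&\nu&\rho\\ \hline
2^e&4u-1&1&(u-\varepsilon)(4u-1)^{-1}\\
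p^a\mid M_0,\ p\text{ odd}&u&4u(u+1)^{-1}&1\\
p^a\mid M_1,\ p\text{ odd}&u-1&4&1
\end{array}
\]
In the second row $u+1\equiv2\pmod p$, so the inverse exists. Each row shows that $\kappa$ and $\rho$ are units and that
\begin{equation}\label{eq:param}
        \varepsilon+\kappa\rho\equiv u,\qquad \nu(\kappa+1)\equiv4u\pmod M.
\end{equation}

Take $V$ from Lemma~\ref{lem:idem}. The numbers $2^e,M',V$ are pairwise coprime. By the Chinese remainder theorem and Dirichlet's theorem, there are a prime $r$ and an integer $d\ge2$ with
\[
\begin{aligned}
        &r\equiv\rho^{-1}\pmod{2^e},&\qquad&r\equiv1\pmod{M'V},\\
        &d\equiv0\pmod{2^e},&&d+1\equiv\nu\pmod{M'},\qquad d+1\equiv0\pmod V.
\end{aligned}
\]
Put $N=1+r+\cdots+r^d$. Modulo $M'V$ we have $N\equiv d+1$. The sum $1+r+\cdots+r^{d-1}$ is divisible by $(1+r)(1+r^2)\cdots(1+r^{2^{e-1}})$, and hence by $2^e$. So $N\equiv1$ and $r^d\equiv1\pmod{2^e}$. Altogether,
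\[
        V\mid N,\qquad N\equiv\nu\pmod M,\qquad r^{d-1}\equiv\rho\pmod M.
\]

Let $U$ be the circulant of order $N$ given by Lemma~\ref{lem:idem}, so that $UU^\T\equiv\varepsilon I\pmod M$. Let $R$ be the permutation matrix of the map $x\mapsto-x$ on $\Z/N$, and put
\[
        X=J-2U,\qquad Y=(J-2D(d,r))R.
\]
The row sums of a $0,1$ matrix $A$ are the diagonal entries of $AA^\T$. Therefore, modulo $M$,
\[
        XX^\T\equiv4\varepsilon I+(\nu-4\varepsilon)J,\qquad YY^\T\equiv4\rho I+(\nu-4\rho)J.
\]
Moreover, $XY^\T$ is the product of a circulant and $R$, so it is symmetric.

Choose a large prime $q\equiv\kappa\pmod M$. Then $q\equiv3\pmod4$. Let $S$ be Paley's skew-symmetric conference matrix of order $q+1$, and set
\[
        H=I\otimes X+S\otimes Y.
\]
This matrix has entries $\pm1$ and order $n_1=N(q+1)\equiv4u\pmod M$. By \eqref{eq:param},
\[
\begin{aligned}
        HH^\T&=I\otimes(XX^\T+qYY^\T)+S\otimes(YX^\T-XY^\T)\\
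        &\equiv I\otimes\bigl(4(\varepsilon+\kappa\rho)I+(\nu(\kappa+1)-4(\varepsilon+\kappa\rho))J\bigr)\equiv4uI\pmod M.
\end{aligned}
\]

It remains to find $E$ in $H$. Let $h$ be the order of $E$, and fix distinct $x_1,\dots,x_h\in\F_q$. For every $\sigma\in\{1,-1\}^h$, the number of $y\in\F_q$ with $\chi(y-x_i)=\sigma_i$ for all $i$ is $2^{-h}q+O(h\sqrt q)$. This is a standard consequence of Weil's bound; see~\cite{GrSp}. So for large $q$, every $h\times h$ matrix with entries $\pm1$ is a submatrix of $S$ that avoids the diagonal. The top left entries of the blocks of $H$ form a matrix $\pm I\pm S$. Hence $H$ contains $E$.
\end{proof}

\begin{corollary}\label{cor:suff}
For every $m\ge2$ there is an $n_0(m)$ such that an $\MH(n,m)$ exists whenever $n\ge n_0(m)$ and one of {\rm(i)--(iii)} holds.
\end{corollary}

\begin{proof}
In case (ii) all inner products are even, so for even $m$ we may replace $m$ by $m/2$. Thus we assume that $m$ is odd in cases (ii) and (iii).

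We first choose a weighing matrix $E$ of order $h$ and weight $w$, depending only on $n$ modulo $4m$, such that
\[
        4w\equiv n\pmod m,\qquad \gcd(4,mh)\mid n.
\]
In case (i), take any positive $w\equiv n/4\pmod m$. In the other cases $2$ is invertible modulo $m$, and each residue has an odd positive representative. So we can take $w=a^2+b^2$ in case (ii) and $w=a^2$ in case (iii), with $a,b$ odd. In each case Lemma~\ref{lem:weigh} provides $E$.

Since $\gcd(4,mh)\mid n$, there is an integer $u$ with $4u\equiv n\pmod{mh}$. Lemma~\ref{lem:seed} with $M=mh$ gives an $\MH(n_1,m)$ that contains $E$ and has $n_1\equiv n\pmod{mh}$. If $n\ge n_1$, then Corollary~\ref{cor:weigh} gives an $\MH(n,m)$. The starting matrix depends only on $E$ and on $n$ modulo $mh$, so for fixed $m$ only finitely many are used. Let $n_0(m)$ be the largest of their orders.
\end{proof}

\subsection{A Gauss-sum obstruction}\label{sec:gauss}
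We now show that no other orders occur. Below, $(\frac cp)$ is the Legendre symbol.

\begin{theorem}\label{thm:obstruction}
Let $p$ be an odd prime, and let $n=p^\alpha c$ with $p\nmid c$. Suppose that an $\MH(n,p^{\alpha+1})$ exists. If $n$ is odd, then $\alpha$ is even and $(\frac cp)=1$. If $n\equiv2\pmod4$ and $p\equiv3\pmod4$, then $\alpha$ is even.
\end{theorem}

\begin{proof}
For $f\ge0$, let $\Lambda_f=(\Z/p^f)^n$, with elements written as rows. For a symmetric integer matrix $G$ of order $n$ and a subgroup $L\subseteq\Lambda_f$, define
\[
        \Gamma_f(G,L)=\sum_{y\in L}\exp\bigl(2\pi i\,yGy^\T/p^f\bigr),\qquad \Gamma_f(G)=\Gamma_f(G,\Lambda_f).
\]
We claim that if $p\nmid\det G$, $f\ge2j$ and $L\supseteq p^j\Lambda_f$, then
\begin{equation}\label{eq:shift}
        \Gamma_f(G,L)=\Gamma_f(G,p^j\Lambda_f).
\end{equation}
Indeed, for $z\in\Z^n$ the translation $y\mapsto y+p^{f-j}z$ permutes $L$, and it multiplies the term of $y$ by $\exp(4\pi i\,yGz^\T/p^j)$. Averaging over $z$ modulo $p^j$ leaves exactly the terms with $y\equiv0\pmod{p^j}$.

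Taking $j=1$ and $L=\Lambda_f$ gives $\Gamma_f(G)=p^n\Gamma_{f-2}(G)$ for $f\ge2$. Write $a\sim b$ if $a$ is a positive real multiple of $b$. Put $\iota=1$ if $p\equiv1\pmod4$, and $\iota=i$ otherwise. The classical quadratic Gauss sum evaluates $\Gamma_1$, so for $G\equiv cI\pmod p$ we obtain
\begin{equation}\label{eq:gauss}
        \Gamma_f(G)\sim
        \begin{cases}
        1,& f\text{ even},\\
        (\frac cp)^n\iota^n,& f\text{ odd}.
        \end{cases}
\end{equation}
In particular, $\Gamma_f(I)\sim\iota^n$ for odd $f$.

Let $H$ be an $\MH(n,p^{\alpha+1})$. Then $HH^\T=p^\alpha G$ with $G\equiv cI\pmod p$. Taking determinants shows that $\alpha n$ is even, and that $p^j$ with $j=\alpha n/2$ is the exact power of $p$ in $\det H$. Fix an odd $f>\max(2j,\alpha)$. We evaluate $\Gamma_f(HH^\T)$ in two ways.

The congruences between the rows give
\[
        \Gamma_f(HH^\T)=p^{\alpha n}\,\Gamma_{f-\alpha}(G).
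\]
On the other hand, $x\mapsto xH$ is an endomorphism of $\Lambda_f$. Its image $L$ contains $(\det H)\Lambda_f=p^j\Lambda_f$, and its fibres over $L$ have equal size. Applying \eqref{eq:shift} to $L$ and to $\Lambda_f$, we get
\[
        \Gamma_f(HH^\T)\sim\Gamma_f(I,L)=\Gamma_f(I)\sim\iota^n.
\]
So $\Gamma_{f-\alpha}(G)\sim\iota^n$. By \eqref{eq:gauss}, this says that $(\frac cp)^n=1$ if $\alpha$ is even, and that $\iota^n=1$ if $\alpha$ is odd.

If $n$ is odd, then $\alpha$ is even because $\alpha n$ is, and so $(\frac cp)=1$. If $n\equiv2\pmod4$ and $p\equiv3\pmod4$, then $\iota^n=-1$, so $\alpha$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency is Corollary~\ref{cor:suff}. For necessity, let $x,y,z$ be three rows of an $\MH(n,m)$. Since $x\cdot y\equiv n\pmod2$, an even $m$ forces an even $n$. The integer $(x+y)\cdot(x+z)$ is divisible by $4$ and congruent to $n$ modulo $m$, so $4\mid m$ forces $4\mid n$.

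By the Chinese remainder theorem, it remains to check the conditions on squares modulo each exact odd prime power divisor $p^a$ of $m$. They are trivial if $p^a\mid n$. Otherwise $n=p^\alpha c$ with $p\nmid c$ and $\alpha<a$, so Theorem~\ref{thm:obstruction} applies. If $n$ is odd, then $n$ is a square modulo $p^a$ by Hensel's lemma. Let $n\equiv2\pmod4$. If $p\equiv1\pmod4$, then $-1$ is a square modulo $p^a$, and every residue is a sum of two squares. If $p\equiv3\pmod4$, then $\alpha$ is even. The unit $c$ is a sum of two squares modulo $p$, and hence modulo $p^a$, so the same holds for $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:64}}
We use the following known facts.
\begin{enumerate}
\item[(a)] Hadamard matrices exist in all orders $4k\le664$. The last of these to be found was $428$~\cite{KT}.
\item[(b)] Skew-symmetric conference matrices exist in the orders $4,12,20,28,44$~\cite{Paley} and $36$~\cite{GoSe}.
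\item[(c)] The Hadamard matrix of order $8$ is unique up to signed permutations of its rows and columns. There are signed permutation matrices $E_1,\dots,E_8$ of order $8$, with disjoint supports, such that $E_aE_b^\T=-E_bE_a^\T$ for $a\ne b$; see~\cite{GS}.
\end{enumerate}
The sum of the $E_a$ is a Hadamard matrix. So by (c), the $E_a$ can be chosen to add up to any prescribed Hadamard matrix of order $8$.

Two residue classes modulo $64$ need a separate argument, given by the next two lemmas. Call a matrix \emph{good} if it has a Hadamard submatrix of order $8$.

\begin{lemma}\label{lem:good}
For every prime power $q\equiv1\pmod4$ with $q>15$, there is a good Hadamard matrix of order $2(q+1)$.
\end{lemma}

\begin{proof}
Let $S$ be a symmetric conference matrix of order $q+1$, and take Paley's Hadamard matrix
\[
        S\otimes\begin{pmatrix}1&1\\1&-1\end{pmatrix}+I\otimes\begin{pmatrix}1&-1\\-1&-1\end{pmatrix}.
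\]
It suffices to find a Hadamard submatrix of order $4$ in $S$.

Take four rows of $S$ and delete the four columns in which they have a zero. This leaves vectors $x_1,\dots,x_4\in\{1,-1\}^{q-3}$ with $|x_a\cdot x_b|\le2$ for $a\ne b$. Let $\tau=\sum_jx_{1j}x_{2j}x_{3j}x_{4j}$, and choose a sign $s$ with $s\tau\ge0$. For $\sigma\in\{1,-1\}^4$ with $\sigma_1\sigma_2\sigma_3\sigma_4=s$, the number of remaining columns equal to $\pm\sigma$ is
\[
        \frac18\Bigl(q-3+\sum_{a<b}\sigma_a\sigma_b\,x_a\cdot x_b+s\tau\Bigr)\ge\frac{q-15}8>0.
\]
Up to sign there are four such vectors $\sigma$, and they are pairwise orthogonal.
\end{proof}

\begin{lemma}\label{lem:256}
Let $n\equiv52$ or $60\pmod{64}$. If there is a good $\MH(n,64)$, then there is a good $\MH(n+256,64)$.
\end{lemma}

\begin{proof}
Form the matrix $A$ in the proof of Corollary~\ref{cor:single} from $K=I+(\chi(y-x))_{x,y\in\F_{11}}$ and $Q=(\chi(y-x))_{x,y\in\F_3}$. It has order $33$, and \eqref{eq:A} gives
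\[
        A\one=16\cdot\one,\qquad AA^\T=3I+8I_3\otimes J_{11}+5J\equiv3(I-J)\pmod4.
\]
Its entries have the form $g(y-x)$ for a function $g$ on $\F_3\times\F_{11}$ with $g(0)=0$. Permuting the rows by $x\mapsto-x$ gives the symmetric matrix $A_1=(g(x+y))$. It satisfies $A_1\one=16\cdot\one$ and $A_1^2\equiv3(I-J)\pmod4$, and it commutes with $J$.

Let $P$ be a Hadamard submatrix of order $8$ in the given matrix, and write $P=E_1+\cdots+E_8$ as above. Put $s=1$ if $n\equiv52$, and $s=3$ if $n\equiv60\pmod{64}$, so that $4(s+12)\equiv n\pmod{64}$. Set
\[
        E=E_1+\cdots+E_s,\qquad E'=E_5+\cdots+E_8,\qquad F=E\otimes(J-I)+E'\otimes A_1.
\]
Every nonzero entry of $F$ agrees with $P\otimes J_{33}$. We check the conditions of Lemma~\ref{lem:expand} for $h=8$ and $v=33$.

Condition 1 is clear. For $y\in\{1,-1\}^8$ we have $F(y\otimes\one)=(32Ey+16E'y)\otimes\one$. Each entry of $E'y$ is a sum of four signs and so is even, which gives condition 2. Since $EE'^\T+E'E^\T=0$ and $A_1$ commutes with $J-I$,
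\[
        FF^\T=I_8\otimes\bigl(s(I+31J)+4A_1^2\bigr)\equiv(s+12)\,I_8\otimes(I-J)\pmod{16},
\]
which gives condition 3. We obtain an $\MH(n+256,64)$.

Both $J-I$ and $A_1$ have entry $0$ in position $(0,0)$. So the copies indexed by $0$ of the rows and columns of $P$ still form the submatrix $P$, and the new matrix is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:64}]
We use induction on $n$. By (a), we may assume that $n>664$.

\smallskip
\noindent Case 1: $8\mid n$.
Theorem~\ref{thm:EK} gives an $\MH(n/2,32)$. Its Kronecker product with a Hadamard matrix of order $2$ is an $\MH(n,64)$.

\smallskip
\noindent Case 2: $n\equiv4,12,20,28,36$ or $44\pmod{64}$.
Choose $q$ and $t$ from the table.
\[
\begin{array}{c|cccccc}
n\bmod64&4&12&20&28&36&44\\ \hline
q&3&11&19&27&35&43\\
t&43&35&27&19&11&3\\
qt-1&128&384&512&512&384&128
\end{array}
\]
By induction there is an $\MH(n-qt+1,64)$. By (a) and (b), Corollary~\ref{cor:single} applies to it and gives an $\MH(n,64)$.

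\smallskip
\noindent Case 3: $n\equiv52$ or $60\pmod{64}$.
Choose the prime power $q$ from the table.
\[
\begin{array}{c|cccccccc}
n\bmod256&52&116&180&244&60&124&188&252\\ \hline
q&25&313&89&121&29&61&349&125\\
2(q+1)&52&628&180&244&60&124&700&252
\end{array}
\]
Then $n\equiv2(q+1)\pmod{256}$, and $n\ge2(q+1)$ because $n>664$. Start from the matrix of Lemma~\ref{lem:good} and apply Lemma~\ref{lem:256} repeatedly.
\end{proof}

\section{Proof of Theorem~\ref{thm:poly}}
Replacing $m$ by $\operatorname{lcm}(4,m)$ preserves $\gcd(n-1,m)=1$ and affects only the constant, so assume that $4\mid m$. We use Linnik's theorem with the exponent of Xylouris~\cite{Xy}: every reduced residue class modulo $k$ contains a prime of size $O(k^5)$, with an absolute implied constant.

Choose primes $q,t_1=O(m^5)$ with $q\equiv n-1$ and $qt_1\equiv1\pmod m$. Put $D_1=qt_1-1$. Then $m\mid D_1$ and $D_1=O(m^{10})$.

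There is an integer $c$ such that both $c$ and $t_1+cm$ are coprime to $D_1$. Indeed, $t_1$ is coprime to $D_1$, so a prime divisor of $m$ excludes only one residue for $c$. Every other prime divisor of $D_1$ is odd and excludes at most two. Choose a prime $t_2=O(m^{50})$ with $t_2\equiv t_1+cm\pmod{D_1}$, and put $D_2=qt_2-1=O(m^{55})$. Since $D_2\equiv qcm\pmod{D_1}$ and $qc$ is coprime to $D_1$, we have
\[
        \gcd(D_1,D_2)=m.
\]

The primes $q,t_1,t_2$ are all $3$ modulo $4$. So Paley's construction gives a Hadamard matrix of order $q+1\equiv n\pmod m$ and skew-symmetric conference matrices of orders $t_1+1$ and $t_2+1$. Repeated use of Corollary~\ref{cor:single} gives an
\[
        \MH(q+1+aD_1+bD_2,\ m)
\]
for all integers $a,b\ge0$. Every multiple of $m$ that is at least $D_1D_2$ has the form $aD_1+bD_2$ with $a,b\ge0$. Hence an $\MH(n,m)$ exists as soon as $n\ge q+1+D_1D_2$, and this bound is $O(m^{65})$.\qed

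\end{document}
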